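\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Obstructions for three-coloring graphs without induced paths on seven vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the 4-vertex-critical $P_7$-free graphs up to finitely many exceptions: they are the $P_7$-free graphs that arise from Pokrovskiy's circulant graphs by deleting edges of length two and five.
We deduce, for every graph $H$, whether the number of 4-vertex-critical $(P_7,H)$-free graphs is finite.
The case $H=P_6$ is the finiteness theorem of Chudnovsky, Goedgebeur, Schaudt and Zhong. Our proofs do not use a computer.
\end{abstract}

\section{Introduction}

A graph is \emph{4-vertex-critical} if it has no 3-coloring, while each of its proper induced subgraphs has one.
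It is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$(H_1,H_2)$-free} if it is both $H_1$-free and $H_2$-free.
We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices.

Chudnovsky et al.~\cite{CGSZ} proved, with the help of extensive computations, that there are only finitely many 4-vertex-critical $P_6$-free graphs. There are 80, and 24 of them are minimal under taking $P_6$-free subgraphs.
They later showed~\cite{CGSZ2} that finiteness holds for $H$-free graphs exactly when $H$ is an induced subgraph of $P_6$, $2P_3$ or some $P_4+kP_1$.
Among $P_7$-free graphs, finiteness is known after excluding $C_4$ or $C_5$ (Goedgebeur and Schaudt~\cite{GS}), a complete bipartite graph (Kami\'nski and Pstrucha~\cite{KP}), or a triangle (Bonomo-Braberman et al.~\cite{BB}; see also Zhou et al.~\cite{Zhou}).

Without a second forbidden graph there is an infinite family, due to Pokrovskiy.
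Let $G_r$ have vertices $v_0,\ldots,v_{3r}$, with indices modulo $3r+1$, and join $v_i$ to $v_{i\pm1}$ and to $v_{i+3j+2}$ for $0\le j<r$.
Each $G_r$ is 4-vertex-critical and $P_7$-free~\cite[Section~8]{CGSZ}.
The \emph{length} of an edge $v_iv_j$ is the cyclic distance between $i$ and $j$.
Our main result is that this construction is essentially the only one.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that a $P_7$-free graph with at least $n_0$ vertices is 4-vertex-critical if and only if it is obtained from some $G_r$ by deleting a (possibly empty) set of edges, each of length 2 or 5.
\end{theorem}

In particular, all but finitely many 4-vertex-critical $P_7$-free graphs have order 1 modulo 3.

Let $\Gamma$ be the graph on $\mathbb Z$ in which $i<j$ are adjacent if $j-i=1$ or $j-i\equiv2\pmod 3$. Thus $G_r-v_0$ is the subgraph of $\Gamma$ induced by $\{1,\ldots,3r\}$.
Let $D$ be the subgraph of $\Gamma$ induced by the union of the \emph{blocks} $\{9i,9i+1,9i+2,9i+3\}$, $i\in\mathbb Z$. Each block induces a \emph{diamond}, that is, $K_4$ minus an edge.
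Theorem~\ref{thm:main} leads to the following dichotomy.

\begin{theorem}\label{thm:dich}
Let $H$ be a graph. The number of 4-vertex-critical $(P_7,H)$-free graphs is finite if and only if $H$ is an induced subgraph of $D$.
\end{theorem}

Vertices from successive blocks with residues $0,1,2,0,1,0$ modulo 3 induce a $P_6$. The sequences $0,0,1,2,0,0$ and $0,2,1,0,2$ give $2P_3$ and $C_5$, and $0,\ldots,0,2,\ldots,2$ gives any complete bipartite graph.
So Theorem~\ref{thm:dich} contains the finiteness theorems for $P_6$-free and $2P_3$-free graphs, and those for the subclasses of $P_7$-free graphs listed above.
Since we rely on Ramsey's theorem, we give no explicit value of $n_0$, and we do not recover the exact counts of~\cite{CGSZ,GS}.

\subsection{Sketch of the proof}

We look for three long sequences of vertices that are joined to each other like the three residue classes of $\Gamma$. We call this a \emph{cyclic triple}.
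Section~\ref{sec:families} sets up the language, which is a finite version of the indiscernible sequences of Ehrenfeucht and Mostowski~\cite{EM}. The proof then has three steps.
\begin{enumerate}
\item In Section~\ref{sec:recolor} we exclude one configuration by a recoloring argument.
\item In Section~\ref{sec:triple} we compare colorings of many vertex-deleted subgraphs. The first step lets us reduce to lists of size two and equality constraints, the same kind of instance as in the algorithm of Bonomo et al.~\cite{Bon}. We obtain a long forcing path, a variant of the propagation paths of~\cite{CGSZ2}, and find a cyclic triple on it.
\item In Section~\ref{sec:main} we use the cyclic triple to place all vertices on a circle. An argument in the spirit of Minty's theorem~\cite{Min} then produces the cycle $v_0$-$\ldots$-$v_{3r}$-$v_0$.
\end{enumerate}
Section~\ref{sec:H} contains further infinite families and the proof of Theorem~\ref{thm:dich}.

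\section{Homogeneous families}\label{sec:families}

A vertex is \emph{complete} (\emph{anticomplete}) to a set if it is adjacent to all (none) of its elements, and otherwise it is \emph{mixed} on the set. \emph{Twins} are distinct vertices with the same closed neighborhood.
By ``a $P_7$'' we mean an induced one. No two vertices of $P_7$ have the same neighborhood, so when exhibiting a $P_7$ we need not check that its vertices are distinct.

Until the end of Section~\ref{sec:main} we fix an infinite sequence of 4-vertex-critical $P_7$-free graphs whose orders tend to infinity. We write $G$ for a member of the sequence, and make all choices separately in each member.
A quantity is \emph{bounded} if it is bounded along the sequence, and a set, path or gap is \emph{long} if its size tends to infinity. We pass to infinite subsequences freely.
Note that $G$ is connected and has diameter at most five. All neighborhoods in $G$ are bipartite, since $G$ properly contains no odd wheel. In particular $G$ is $K_4$-free.

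Let $I$ be a long linearly ordered set. To \emph{thin} $I$ is to replace it by a long subset.
A \emph{family} $x$ assigns a vertex $x(S)$, called a \emph{member}, to every $k$-subset $S$ of $I$, where $k$ is bounded. We may increase $k$ by ignoring the extra elements, and we regard single vertices as constant families.
Whenever we introduce boundedly many families, we thin $I$ by Ramsey's theorem so that all families introduced so far are \emph{homogeneous}:
\begin{itemize}
\item whether $x(S)$ and $y(T)$ are equal, or adjacent, depends only on the relative order of the elements of $S$ and $T$;
\item if partial 3-colorings $c_i$, $i\in I$, are given, then $c_i(x(S))$, and whether it is defined, depends only on the position of $i$ relative to $S$;
\item the members of each family form a stable set (use a fixed 4-coloring of $G$).
\end{itemize}
In the same way, any bounded amount of data attached to $S$, such as the length of an induced path, is made independent of $S$.

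We write $S<T$ if $\max S<\min T$, and $x_1,x_2,\ldots$ for the members of $x$ at \emph{successive} sets $S_1<S_2<\cdots$.
Families $x,y$ are \emph{adjacent} if $x_1y_1$ is an edge. If $x_1y_2$ is an edge, we write $x\to y$ and call this an \emph{arc} between $x$ and $y$. We write $x\Rightarrow y$ if $x\to y$ and $y\not\to x$.
A \emph{hub} of $x$ is a vertex adjacent to all its members.
We call $x$ \emph{sparse} if $x_1,x_2$ have no common neighbor; then $x$ has no arc with any family.
We call $x$ \emph{flexible} if $x_1\neq x_2$ and their common neighbors form a stable set.

\begin{lemma}\label{lem:hub}
After thinning, a given family $x$ is sparse or has a hub.
\end{lemma}
\begin{proof}
By Ramsey's theorem we may assume that $x(S),x(T)$ have a common neighbor $s(S\cup T)$ whenever $S<T$.
If this vertex is adjacent to $x(U)$ for $U$ before, between or after $S$ and $T$, we fix $S,T$ so that the relevant gap is long, and thin $I$ to that gap.
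Otherwise $x_1$-$s_{12}$-$x_2$-$s_{23}$-$x_3$-$s_{34}$-$x_4$ is a $P_7$, where $s_{ij}=s(S_i\cup S_j)$.
\end{proof}

\begin{lemma}\label{lem:copies}
Let $y$ be adjacent to two non-adjacent families $x,z$, with no arcs among $x,y,z$. Then every common neighbor $s$ of $x_1,x_2$ has a neighbor in $\{y_1,z_1,y_2,z_2\}$.
\end{lemma}
\begin{proof}
Otherwise $z_1$-$y_1$-$x_1$-$s$-$x_2$-$y_2$-$z_2$ is a $P_7$.
\end{proof}

\begin{lemma}\label{lem:twins}
If $x,y$ are adjacent sparse families, then after thinning $x(S)$ and $y(S)$ are twins.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:hub} to all families in this proof. By Lemma~\ref{lem:copies}, a family with a hub is not mixed on any connected set of sparse families.
Take a shortest path from $x(S)$ to a fixed vertex, and let $u$ be the first family on it that has a hub. Then $u$ is adjacent to $x$ and $y$.
Let $Q$ be the component of the neighborhood of $u(S)$ that contains $x(S)$ and $y(S)$.

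Suppose that for every $S$ some vertex $z(S)\notin Q$ is mixed on $Q$. It is mixed on a bounded connected subset $Q_0$ of $Q$ containing $x(S),y(S)$, whose vertices we view as families.
All of them are sparse, for otherwise one with a hub would be complete to $\{x,y\}$ and form a $K_4$ with $u,x,y$.
So $z$ has no hub and is sparse. But then $u$ is adjacent to $z$, and $z(S)\in Q$, a contradiction.

Hence we may assume that no vertex outside $Q$ is mixed on $Q$. As $Q$ is bipartite, every 3-coloring of $G-(Q\setminus\{x(S),y(S)\})$ extends to $G$. So $Q=\{x(S),y(S)\}$.
\end{proof}

Families $x,y,z$ with $x\Rightarrow y\Rightarrow z\Rightarrow x$ form a \emph{cyclic triple}. A vertex \emph{sees} $x$ at $S$ if $x(S)$ is its only neighbor among $x(S),y(S),z(S)$, and similarly for $y$ and $z$.

\begin{lemma}\label{lem:cyclic}
Let $x\Rightarrow y\Rightarrow z$ and $x\not\to z$.
\begin{enumerate}[(a)]
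\item The families $x,y,z$ form a cyclic triple.
\item If $v$ sees the same family at five successive sets, then no neighbor $v'$ of $v$ is anticomplete to the members of $x,y,z$ at these sets.
\item If $p,q,s$ see $x,y,z$, respectively, at the same four successive sets, then $\{p,q,s\}$ is not stable.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, $z_2$-$y_1$-$z_5$-$y_4$-$x_3$-$y_7$-$x_6$ is a $P_7$.
If (b) fails and $v$ sees $y$, say, then $v'$-$v$-$y_2$-$z_4$-$x_5$-$z_1$-$x_3$ is a $P_7$.
If (c) fails, $p$-$x_2$-$y_4$-$q$-$y_1$-$z_3$-$s$ is a $P_7$.
\end{proof}

\section{Recoloring around a sparse family}\label{sec:recolor}

This section establishes the following lemma, which we will use twice.

\begin{lemma}\label{lem:key}
Let $a,b$ be flexible families with $b\to a$, and assume that either $a\not\to b$ (the \emph{one-way} case), or $a\to b$ and $a,b$ are non-adjacent (the \emph{two-way} case). Then no sparse family is adjacent to both $a$ and $b$.
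\end{lemma}

Suppose that $w$ is such a sparse family. We will extend a 3-coloring of $G$ minus a member of $w$ to all of $G$.

\subsection{Preparation}

Replacing $I$ by a long list of successive $k$-sets, we may assume that $k=1$. For $i\in I$ let $c_i$ be a 3-coloring of $G-w_i$.
By homogeneity, $c_i$ gives one color $\alpha$ to all $a_j$ with $j>i$, and another color $\beta$ to all $b_j$ with $j<i$. Let $\gamma$ be the third color.
The hypotheses are symmetric under exchanging $a,b$ and reversing $I$.

There are no families with $x\Rightarrow a\Rightarrow y$, even after thinning. Indeed, $x\not\to y$ since $x_1,y_4$ are common neighbors of $a_2,a_3$, and so Lemma~\ref{lem:cyclic}(b) would be violated by $v=a_1$ and $v'=w_1$. The same holds for $b$. We may therefore assume the following, also after any further thinning.
\begin{equation}\label{eq:norm}
\begin{minipage}{0.85\textwidth}\em
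No family $y$ has $a\Rightarrow y$. In the one-way case, no family $x$ has $x\Rightarrow b$. In the two-way case, $c_i(b_j)=\beta$ for all $j\ne i$.
\end{minipage}
\end{equation}
In the one-way case this is immediate from $b\Rightarrow a$.
In the two-way case, $c_i$ uses disjoint sets of colors on $\{a_j:j\neq i\}$ and $\{b_j:j\neq i\}$, so by symmetry the latter set is monochromatic. If some thinning carries a family $y$ with $a\Rightarrow y$, we pass to it, reverse $I$, and redefine $\alpha,\gamma$. This proves~\eqref{eq:norm}.
\begin{equation}\label{eq:both}
\begin{minipage}{0.85\textwidth}\em
A family having an arc with $a$ is non-adjacent to $b$ and has no arc with $b$, and vice versa.
\end{minipage}
\end{equation}
In the one-way case such a family $x$ satisfies $x\to a$ by~\eqref{eq:norm}. So in both cases, a member of $x$ adjacent to a member of $b$ would give an edge complete to two members of $a$. This proves~\eqref{eq:both}.

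A family has \emph{type A} if it has the same arcs with $a$ and $b$ as $a$ does, \emph{type B} if it has the same as $b$ does, and \emph{type O} if it has no arcs with $a$ or $b$. Two families are \emph{equivalent} if they have the same arcs with every family.

\begin{claim}\label{clm:first}
Every family $t$ adjacent to $w$ is equivalent to $a$ or to $b$.
\end{claim}
\begin{proof}
If $t$ were adjacent to both $a$ and $b$, we would have $c_1(b_2)=c_1(a_2)=c_1(a_3)$, although $b_2a_3$ is an edge. So assume that $t$ is non-adjacent to $a$.
If $t$ has no arc with $a$, it is equivalent to $a$ by Lemma~\ref{lem:copies}, applied to $a$-$w$-$t$ in both directions. Otherwise, by~\eqref{eq:both}, the same argument works with $b$.
\end{proof}

\subsection{The recoloring}

Set aside the first 30 indices of $I$, and let $B^*$ be the set of members of $b$ at these indices. For every other index $i$ we give each vertex of $G$ a \emph{target}.
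A vertex with $c_i$-color $\gamma$ has target $\alpha$ if it has at least two neighbors in $B^*$, and target $\beta$ otherwise. All other vertices, including $w_i$, have target $\gamma$.
A vertex \emph{pushes} those of its neighbors whose $c_i$-color is its target.

Give its target to every vertex that is reachable from $w_i$ by pushes, and keep $c_i$ elsewhere. The result is not a proper coloring. The only possible conflicts are edges between two reachable vertices with target $\gamma$, and we call these edges \emph{bad}.
Let $d$ be least such that both ends of some bad edge are reachable with at most $d$ pushes.
If $d\le14$, choose shortest paths of pushes from $w_i$ to the two ends of such an edge. If $d>14$, choose a shortest path of pushes to a vertex at distance 14. We view the chosen vertices as families.

Each chosen path has the form $u^0$-$t^1$-$u^1$-$t^2$-$\cdots$, where $u^0=w$, the $t^s$ have color $\gamma$, and the $u^s$ have target $\gamma$.
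The $t^s$ are pairwise non-adjacent, and $u^s$ is non-adjacent to $t^{s'}$ for $s'>s+1$. The $u^s$ with $2s<d$ are pairwise non-adjacent as well.
An initial part of the path is \emph{regular} if each $u^s$ on it has type O, and each $t^s$ on it has type A and target $\alpha$, or type B and target $\beta$.

\begin{claim}\label{clm:mixed}
If the path is regular up to $t=t^s$, then $t$ is not mixed on any two adjacent families $x,x'$ of type O.
\end{claim}
\begin{proof}
Suppose that $t$-$x$-$x'$ is induced. In the one-way case we may assume that $t$ has type A, and then $x'_2$-$x_2$-$t_2$-$b_1$-$a_4$-$b_3$-$w_3$ is a $P_7$. So we are in the two-way case.

Consider the families of type A or O introduced so far, and let $J_A$ be the component of their adjacency graph that contains $a$ and $w$.
We show that no family of $J_A$ has an arc with any of these families. Otherwise choose one that does, say $v$, closest to $\{a,w\}$ in $J_A$. By Claim~\ref{clm:first}, $v$ is neither $w$ nor adjacent to $w$. So $v$ starts an induced path $v$-$v'$-$v''$ in $J_A$ with $v',v''$ closer to $\{a,w\}$ than $v$. This contradicts Lemma~\ref{lem:copies}.
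Applying Lemma~\ref{lem:copies} with a member of $b$, we see that no family of type A in $J_A$ is mixed on two adjacent families of type O. The same holds for type B and the analogous set $J_B$.

Now take a shortest path $w$-$p$-$v$-$p'$-$v'$-$p''$, possibly ending earlier, from $w$ to $t$ among $u^0,t^1,\ldots,t^s$. Its vertices alternate between the $u^j$ and the $t^j$. By symmetry $p$ has type A, and since $t\notin J_A$, type B occurs too.
If $t=p''$, the types of $p,p',p''$ are AAB, ABB or ABA. Then, respectively,
\[
\mbox{$w_1$-$p_1$-$v_1$-$p'_1$-$v'_1$-$p''_1$-$a_2$,\qquad
$p''_1$-$v'_1$-$p'_1$-$v_1$-$p_1$-$b_2$-$w_2$,\qquad
$w_1$-$p_1$-$b_2$-$p''_1$-$v'_1$-$p'_1$-$a_2$}
\]
is a $P_7$. Hence $t=p'$ has type B.

As $p\in J_A$, it is not mixed on $\{x,x'\}$. If $p$ is anticomplete to $\{x,x'\}$, then so is its neighbor $v$, and $x'_1$-$x_1$-$t_1$-$v_1$-$p_1$-$b_2$-$w_2$ is a $P_7$.
So $p$ is complete to $\{x,x'\}$. Then $x,x'\in J_A$, and there is no arc between them. By Lemma~\ref{lem:copies}, applied with a member of $a$, some $y\in\{x,x'\}$ has an arc with $t$.
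Since $p$ is equivalent to $a$, it has arcs with $t$ in both directions. Thus two members $t_i,t_j$ are complete to some edge $p_\ell y_\ell$, and $c_i(t_j)=c_i(t_i)=\gamma=c_i(p_i)$. But $p_it_j$ is an edge, a contradiction.
\end{proof}

\begin{claim}\label{clm:regular}
The chosen paths are regular.
\end{claim}
\begin{proof}
We use induction along the path. First let $u=u^s$ with $s\ge1$. Neither $b\to u$ nor $u\to a$ holds: one is excluded by the color of $u$, and the other by flexibility and the type of $t^s$.
In the two-way case $u\to b$ is excluded for the same reason as $b\to u$. The remaining arcs are excluded by~\eqref{eq:norm}. So $u$ has type O.

Next let $t'=t^{s+1}$ and $u=u^s$. We show that $t'$ has type A or B. For $s=0$ this is Claim~\ref{clm:first}, so let $s\geq1$, $t=t^s$ and $u^-=u^{s-1}$.
By Claim~\ref{clm:mixed} and~\eqref{eq:both}, $t'$ has an arc with exactly one of $a,b$.

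In the two-way case, say it is $a$. If the arc goes in one direction only, pick $i,j,\ell$ distinct with $t'_\ell$ adjacent to $a_i$ but not to $a_j$. Then $u_\ell$-$t'_\ell$-$a_i$-$w_i$-$b_i$-$a_j$-$w_j$ is a $P_7$. So $t'$ has type B.

In the one-way case, say $t$ has type A. If $t'$ has arcs in both directions with $b$, then $u^-_1$-$t_1$-$u_1$-$t'_1$-$b_2$-$a_3$-$w_3$ is a $P_7$. If it has arcs in both directions with $a$, then $w_2$-$b_2$-$t_3$-$u_3$-$t'_3$-$a_1$-$w_1$ is a $P_7$. By~\eqref{eq:norm}, $t'$ has type A or B.

It remains to check the target of $t'$. If $t'$ has type B, it has at most one neighbor in $B^*$, since $b$ is flexible and $t'\to a$.
If $t'$ has type A, we show inductively that it has at most $3(s+1)\le21$ non-neighbors in $B^*$.
As $w$ is sparse, for all but two $b_q\in B^*$ the vertex $w_q$ is anticomplete to $\{u,t'\}$. Such a $b_q$ is adjacent to $u$ or $t'$, because otherwise $u_4$-$t'_4$-$b_2$-$a_3$-$b_q$-$a_1$-$w_1$ (one-way case) or $u_2$-$t'_2$-$b_1$-$w_1$-$a_1$-$b_q$-$w_q$ (two-way case) is a $P_7$.
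If $u=w$ or $u$ has color $\beta$, then $u$ has no neighbor in $B^*$. Otherwise $t^s$ has type A and, by flexibility, shares at most one neighbor in $B^*$ with $u$. In either case $u$ has at most $3s+1$ neighbors in $B^*$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose that $d>14$. If $s<s'$ and $t^s,t^{s'}$ have the same type, then $t^s$ is non-adjacent to $u^{s'}$, as it would push it.
No three consecutive families $t^s,t^{s+1},t^{s+2}$ have the same type, since the part of the path from $u^{s-1}$ to $u^{s+2}$ would be a $P_7$. So the type changes at least three times along $t^1,\ldots,t^7$.
By symmetry there are $s<s'$ such that $t^s,t^{s'}$ have type A and $t^{s+1},t^{s'+1}$ have type B.
Take the path at index 2. Depending on whether $t^{s+1}$ is adjacent to $u^{s'}$, one of
\[
\mbox{$w_1$-$b_1$-$t^s$-$u^s$-$t^{s+1}$-$u^{s'}$-$t^{s'+1}$\qquad and\qquad $t^{s+1}$-$u^s$-$t^s$-$b_1$-$t^{s'}$-$u^{s'}$-$t^{s'+1}$}
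\]
is a $P_7$.

So $d\le14$, and both ends of the bad edge have type O. By Claim~\ref{clm:first} neither is $w$. Their colors are thus $\alpha$ and $\beta$, and their predecessors $t,t'$ have types A and B.
By Claim~\ref{clm:mixed}, both $t$ and $t'$ are complete to the bad edge, so $c_i(t_j)=c_i(t'_j)$ for all $i,j$. Since $b\to t$ and $t'\to a$, this color is $\gamma$.
But $t^1$ is equivalent to $a$ or $b$, so $t'\to t^1$ or $t^1\to t$. This contradicts $c_i(t^1_i)=\gamma$.
\end{proof}

\section{Finding a cyclic triple}\label{sec:triple}

Our goal here is the following lemma.

\begin{lemma}\label{lem:triple}
There is a cyclic triple of flexible families.
\end{lemma}

\subsection{Preparation}

We choose a long sequence of distinct vertices $e_i$, $i\in I$, called \emph{holes}. If possible (along a subsequence of our graphs), we choose them so that no hole has a twin and no two holes have a common neighbor. Call this the \emph{first case}.
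In the \emph{second case} we choose them among the neighbors of one vertex $s$, which is possible since $G$ has bounded diameter.
Let $c_i$ be a 3-coloring of $G-e_i$, and make $e$ (and $s$) homogeneous.
Let $L(v)$ be the set of colors that $v$ receives under the $c_i$, $i\in I$, and call $v$ \emph{full} if $|L(v)|=3$. By homogeneity no hole is full.

\begin{claim}\label{clm:full}
After thinning, every full vertex $w$ has the following properties.
\begin{enumerate}[(a)]
\item Every full neighbor of $w$ is a twin of $w$.
\item No twin of $w$ is a hole.
\item If $w$ has no twin, then no neighbor of $w$ is a hole.
\item If $w$ has no twin, then $|L(u)\cup L(z)|\le2$ for all non-adjacent neighbors $u,z$ of $w$.
\end{enumerate}
\end{claim}
\begin{proof}
Any violation persists when $I$ is replaced by a suitable set $S$ of six indices. By Ramsey's theorem, we may assume that every such $S$ has a vertex $w(S)$ violating the same property.
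A hub has the same color under all $c_i$, by homogeneity. So $w$ has no hub, and is sparse by Lemma~\ref{lem:hub}.

In (a), the full neighbor is sparse too, contrary to Lemma~\ref{lem:twins}. In (b) we are in the second case, and $w(S)$ is equal or adjacent to $s$, so it is not full.
In (c) and (d), the family $w$ shows that we are in the first case. Then (c) contradicts Lemma~\ref{lem:twins}.

In (d), both $u$ and $z$ have hubs by Lemmas~\ref{lem:hub} and~\ref{lem:twins}. The color of a hub of $u$ is missed by $u(S)$ and hence taken by $z(S)$. So this hub is adjacent to neither $w$ nor $z$, and Lemma~\ref{lem:copies} gives an arc between $u$ and $z$.
As $u$ is not sparse, $u(S)\neq e_i$ for $i\in S$. As $w(S)$ is full, $u(S)$ takes two colors under the $c_i$ with $i\in S$, while $u(T)$ takes only one if $T>S$ or $T<S$.
So for $S<T$, the vertices $u(S),u(T)$ get different colors under some $c_i$ with $i\in S$ and under some $c_j$ with $j\in T$. An edge complete to both would have to be $e_ie_j$, but the holes form a stable set.
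Thus $u$, and likewise $z$, is flexible. This contradicts Lemma~\ref{lem:key}.
\end{proof}

We divide the non-full neighbors of a full vertex $w$ into \emph{classes}. If $w$ has a twin $w'$, the classes are $N(w)\setminus\{w'\}$ and, unless $w'$ is full, $\{w'\}$.
If $w$ has no twin, then $|L(u)|=2$ for each neighbor $u$, and we group the neighbors by the value of $L$. Distinct classes are complete to each other, so there are at most two.
If $w$ has no twin and only one class, we can always give $w$ the color missed by its neighbors. All other full vertices are called \emph{connectors}.

Two vertices in the same class of a connector are \emph{linked}. They are complete to an edge that contains no hole. Hence they are non-adjacent, and they agree under each $c_i$ that colors both.
Our \emph{constraints} on the non-full vertices are that adjacent vertices get different colors and linked vertices get the same color.
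Any coloring of the non-full vertices from the lists $L$ that satisfies the constraints extends to $G$. So there is no such coloring.

\subsection{The forcing path}

Write $I=\{1,\ldots,m\}$, $c=c_1$ and $c'=c_m$. For non-full vertices $x\neq e_m$ and $y\neq e_1$, say that $x$ \emph{forces} $y$ if the colors $c'(x)$ and $c(y)$ violate a constraint between $x$ and $y$.
Let $\delta(x)$ be the least number of forcing steps from $e_1$ to $x$, possibly infinite.
Then $n:=\delta(e_m)$ is finite, for otherwise we could use $c'$ where $\delta$ is finite and $c$ elsewhere. Fix a shortest forcing path $e_1=x^0,x^1,\ldots,x^n=e_m$.

This path contains every hole, and so it is long. Indeed, suppose it misses $e_i$. By homogeneity $c_i(x^0)=c'(x^0)$.
If $c_i(x^s)=c'(x^s)$, then $c_i(x^{s+1})\neq c(x^{s+1})$. When $s+1<n$ we also have $c'(x^{s+1})\ne c(x^{s+1})$, and hence $c_i(x^{s+1})=c'(x^{s+1})$, as $x^{s+1}$ is not full. Eventually $c_i(e_m)\neq c(e_m)$, contrary to homogeneity.

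For $0<k<n$, let $h_k$ use $c'$ where $\delta<k$ and $c$ where $\delta>k$. This violates no constraint. We extend $h_k$ to all full vertices, except for connectors having a neighbor with $\delta=k$.
Linked vertices with $0<\delta<n$ force each other. So the $h_k$ are proper partial 3-colorings, and each vertex is uncolored in at most four of them.

We call $x^1,\ldots,x^{n-1}$ \emph{path vertices}. The \emph{shape} of a path vertex $x$ is the pair $c(x)c'(x)$ of distinct colors.
Insert a connector between any two consecutive linked vertices of the forcing path, to obtain a walk $W$ in $G$. The minimality of the path gives the following facts.
\begin{itemize}
\item If $x^s$ has shape $pq$ and is adjacent to the path vertex $x^t$, where $t\geq s+2$, then $x^t$ has shape $rp$, where $r$ is the third color.
\item Two path vertices of the same shape that are adjacent to one connector lie in the same class of it. Two path vertices in one class are consecutive. So a connector has boundedly many neighbors on $W$, and occurs boundedly often on $W$.
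\item No three consecutive steps between path vertices are links, since they would give a $P_7$ on $W$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
We now use a new index set: a long subset of $\{1,\ldots,n-1\}$ with long gaps between its elements and at both ends.
For indices $i<j$, take a shortest path $P(i,j)$ from $x^i$ to $x^j$ in the subgraph induced by the part of $W$ between them. Its vertices form families.
If there were no arcs among these, then $P(i_1,i_2)\cup P(i_2,i_3)\cup\cdots$ would induce a connected graph of unbounded diameter. So there is an arc $b\to a$.

We also view as families the 30 vertices following $b$ on $W$, and the vertex $o$ preceding $a$. Among all these families, those of connectors have no arcs.
Those of path vertices are flexible: given two successive members and any edge, some $h_k$ colors all four vertices and gives the two members different colors.
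If $x\to y\to z$ among these families, their shapes show that $x\Rightarrow y\Rightarrow z$ and $x\not\to z$, and we are done by Lemma~\ref{lem:cyclic}(a). So suppose that there are no two such consecutive arcs.

Name the colors so that $b$ has shape 23 and $a$ has shape 12. Call one of our families $t$ an \emph{anchor} if $t\to a$. Anchors have shape 23, and $b$ is one.
A family is \emph{remote} from an anchor $t$ if it has no arc with $t$ or $a$. A family $y$ on $W$ that is not remote from $t$ is an anchor, or has shape 12 and satisfies $t\to y$.
\begin{equation}\label{eq:remote}
\begin{minipage}{0.85\textwidth}\em
Let $p,p'$ be any families remote from an anchor $t$, with $p$ adjacent to $t$. Then there is no arc between $p$ and $p'$. If $p'$ is adjacent to $p$, it is adjacent to $t$.
\end{minipage}
\end{equation}
If there is an arc, one of $p'_0,p'_6$, call it $z$, is adjacent to $p_3$ and $p_5$, and $p_5$-$z$-$p_3$-$t_3$-$a_4$-$t_1$-$a_2$ is a $P_7$. The second statement now follows from Lemma~\ref{lem:copies}, applied with a member of $a$.
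\begin{equation}\label{eq:all}
\mbox{\em A family $y$ on $W$ that is adjacent to and remote from an anchor $t$ is remote from all anchors.}
\end{equation}
Otherwise $y$ has shape 12 and $t'\to y$ for an anchor $t'$. The family $o$ consists of connectors or has shape 21 or 31. As there are no two consecutive arcs, $o$ has no arc with $t,t',y$ or $a$. So $t_5$-$y_5$-$t'_3$-$a_4$-$t_1$-$a_2$-$o_2$ is a $P_7$. This proves~\eqref{eq:all}.

Let $t=b$, and let $R$ be the maximal stretch of $W$ directly after $t$ that consists of families remote from $t$. The successor $p$ of $t$ is a connector or has shape 31 or 32, so $p\in R$. By~\eqref{eq:remote}, $t$ is complete to $R$.
Every path vertex in $R$ other than $p$ has shape 12, because $t$ forces its neighbors of shape 31 and 32. Consecutive path vertices of shape 12 are linked, so there are at most three of them, and $|R|\le8$.
Let $w$ be the last family of $R$, and let $t'$ be its successor.

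Suppose that $t'$ has shape 12 and $t\to t'$. By Lemma~\ref{lem:key}, $w$ is not sparse after any thinning, so we may assume that it has a hub $z$.
Choose $k$ well inside the gap between two successive sets, so that $h_k$ colors $z,w_1,w_2$. It gives $t_1,t'_1,t_2,t'_2$ the colors $3,2,2,1$. Hence $w_1,w_2,z$ get the colors $1,3,2$.
As $t_2$ and $a_1$ have color 2, the constant family $z$ is remote from $t$. This contradicts~\eqref{eq:remote}.

So $t'$ is an anchor. By~\eqref{eq:remote} and~\eqref{eq:all}, every anchor adjacent to $p$ is also adjacent to $w$.
An anchor before $t$ is not adjacent to $p$, and an anchor after $t'$ is not adjacent to $w$: such an edge would shorten the forcing path, or give a connector three neighbors of the same shape on it. Thus $t,t'$ are the only anchors adjacent to $p$.

Repeating the argument twice, starting from $t'$, we obtain a path $t$-$p$-$t'$-$p'$-$t''$-$p''$-$t'''$. The four anchors have the same shape and so are pairwise non-adjacent, and $p,p',p''$ are pairwise non-adjacent by~\eqref{eq:remote} and~\eqref{eq:all}. So this path is a $P_7$, a contradiction.
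\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G_r^-$ be obtained from $G_r$ by deleting all edges of length 2 and 5. The next lemma gives one direction of the theorem.

\begin{lemma}\label{lem:between}
If $r\geq33$, every graph $F$ with $G_r^-\subseteq F\subseteq G_r$ is 4-vertex-critical.
\end{lemma}
\begin{proof}
As $G_r$ is 4-vertex-critical, it suffices to show that each stable set $X$ of $G_r^-$ has at most $r$ vertices.
Place $v_i$ at the point $ri$ of the cycle $\mathbb Z_{3r+1}$. Two points are adjacent in $G_r^-$ exactly if their distance is $r$ or at least $r+3$.
If $X$ lies in a half of the cycle, we may assume that $X\subseteq\{0,\ldots,r+2\}$. It misses a point of each of $\{0,r\},\{1,r+1\},\{2,r+2\}$, so $|X|\le r$.
Otherwise three points of $X$ cut the cycle into parts of length at most $r+2$, and hence at least $r-3$. Every point of $X$ is then within distance five of one of these three, so $|X|\le33$.
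\end{proof}

If the other direction fails for every $n_0$, we may take our sequence of graphs to consist of counterexamples.
By Lemma~\ref{lem:triple} there are flexible families $u^s$, $s\in\mathbb Z_3$, with $u^s\Rightarrow u^{s+1}$. Fix their members $u_i^s$ at a long list of successive sets, $i=1,\ldots,N$, and put $\varepsilon=50/N$.

\begin{claim}\label{clm:position}
Every vertex $v$ has a position $\theta(v)\in\frac1N\mathbb Z/3\mathbb Z$ such that, for all but at most 14 indices $i$, $v$ sees $u^s$ at $i$, where $s=\lfloor\theta(v)-i/N\rfloor$. The positions can be chosen so that all values occur.
\end{claim}
\begin{proof}
Let $E_s$ be the set of indices $i$ for which $v$ is adjacent to $u^s_i$. By flexibility, no element of $E_{s+1}$ comes after two elements of $E_s$.
Discard the two smallest elements of each $E_s$ from all three sets. Now $E_{s+1}$ entirely precedes $E_s$ for each $s$, so one of the three sets is empty. Hence there are $s$ and $p$ such that, at the remaining indices $i$ of these sets, $v$ sees $u^s$ if $i\le p$ and $u^{s-1}$ if $i>p$. Put $\theta(v)=s+p/N$.

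It remains to bound the number of \emph{empty} indices, those $i$ at which $v$ is adjacent to no $u^s_i$.
If $v$ is adjacent to some $u^s_i$, then Lemma~\ref{lem:cyclic}(b), applied to $u^s_i$, shows that at most four indices on either side of $i$ are empty.
If all indices are empty for some vertex, then by connectivity some such vertex has a neighbor for which this is not so. That neighbor sees the same family at five indices, contrary to Lemma~\ref{lem:cyclic}(b).
Finally, we may take $\theta(u^s_p)=s-1+p/N$.
\end{proof}

\begin{claim}\label{clm:circle}
The following holds on the circle $\mathbb R/3\mathbb Z$.
\begin{enumerate}[(a)]
\item The positions of adjacent vertices are at distance at least $1-\varepsilon$.
\item If $\theta(x)$, $\theta(y)-1$ and $\theta(z)-2$ lie in an interval of length $2/3$, then $\{x,y,z\}$ is not stable.
\item If $\theta(y)-\theta(x)=1+\eta$ with $3\varepsilon\le\eta\le1/2$, then $x$ is adjacent to $y$.
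\end{enumerate}
\end{claim}
\begin{proof}
If the distance is less than $1-\varepsilon$, the two values $\lfloor\theta-i/N\rfloor$ agree for at least 50 indices $i$. The two vertices then have two common neighbors in one family, and (a) follows from flexibility.
In (b), the three shifted positions give the same value for at least $N/3$ indices, and Lemma~\ref{lem:cyclic}(c) applies.
For (c), choose $z$ with $\theta(z)$ within $1/N$ of $\theta(x)+2+\eta/2$. By (a), $z$ is anticomplete to $\{x,y\}$, and we apply (b).
\end{proof}

For an ordered edge $xy$, write $\theta(y)-\theta(x)=1+\omega(x,y)$ with $-\varepsilon\le\omega(x,y)\le1+\varepsilon$, and call $\omega(x,y)$ its \emph{weight}. Then $\omega(x,y)+\omega(y,x)=1$, and the weight of a closed walk of length $\ell$ is an integer congruent to $-\ell$ modulo 3.

Some closed walk has negative weight. Otherwise there is a real function $\pi$ with $\omega(x,y)+\pi(y)-\pi(x)\geq0$ for all ordered edges. These numbers then lie in $[0,1]$, and $\lfloor\theta+\pi\rfloor$ is a 3-coloring of $G$.

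A shortest closed walk of negative weight is a cycle $x_0$-$\ldots$-$x_{n-1}$-$x_0$. Its weight is at most $-1$, so $n\geq1/\varepsilon$, and the cycle has a chord.
Any chord splits it into two shorter cycles, whose weights are non-negative and add up to one more than the weight of the whole cycle. So the whole cycle has weight $-1$, and both parts have weight 0.
It follows that $n=3r+1$ for some $r$, and that $j-i\equiv2\pmod3$ for each chord $x_ix_j$ with $i<j<i+n$ (reading the indices of $x$ modulo $n$). Thus the cycle induces a spanning subgraph $F$ of $G_r$.

We show that $F$ contains $G_r^-$. Define $f_k$ for $k\in\mathbb Z$ by $f_0=0$ and $f_{k+1}=f_k+\omega(x_k,x_{k+1})$. Then
\[
\theta(x_k)=\theta(x_0)+k+f_k,\qquad f_{k+1}\geq f_k-\varepsilon,\qquad f_{k+n}=f_k-1 .
\]
Suppose that $f_j-f_i\geq6\varepsilon$, where $i<j\le i+n$ and $j-i\equiv1\pmod 3$. Take the first $j'>j$ with $j'\equiv j\pmod 3$ and $f_{j'}-f_i<6\varepsilon$. Then $f_{j'}-f_i\geq3\varepsilon$, and so $i+4\le j'\le i+n-3$. By Claim~\ref{clm:circle}(c), $x_ix_{j'}$ is a chord, which is impossible.
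Hence $f_j-f_i<8\varepsilon$ whenever $i\le j\le i+n$.

Now let $k-i\equiv2\pmod 3$ and $8\le k-i\le n-8$. Replacing $(i,k)$ by $(k,i+n)$ if necessary, we have $f_i-f_k\le1/2$. Then $f_i,f_{i+4},f_k$ lie in an interval of length $1/2+16\varepsilon$.
By Claim~\ref{clm:circle}(b) there is an edge among $x_i,x_{i+4},x_k$, and it can only be $x_ix_k$.

So $G_r^-\subseteq F\subseteq G_r$. By Lemma~\ref{lem:between}, $F$ is not 3-colorable, and therefore $G=F$. Thus $G$ is not a counterexample, and Theorem~\ref{thm:main} is proved.\qed

\section{$(P_7,H)$-free obstructions}\label{sec:H}

For $\Delta\subseteq\mathbb Z_{3r+1}$, let $G_r^\Delta$ be obtained from $G_r$ by deleting the edges $v_iv_{i+2}$ with $i\in\Delta$.

\begin{lemma}\label{lem:delta}
If $r\geq33$ and no two elements of $\Delta$ differ by 2, then $G_r^\Delta$ is 4-vertex-critical and $P_7$-free.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:between} we only have to exclude a $P_7$, say $P$. Cutting the cycle in the largest gap of $P$, we regard the vertices of $P$ as integers, adjacent as in $\Gamma$ except for the deleted pairs.
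For $x,y\in V(P)$ with $y-x\equiv2\pmod3$, direct the pair from $x$ to $y$ if it is an edge, and from $y$ to $x$ otherwise.
If this orientation is acyclic, place the vertices far apart in $\mathbb Z$ in a topological order, keeping their residues. This gives a $P_7$ in $\Gamma$, and hence in one of Pokrovskiy's graphs, which is impossible.

So there is a directed cycle. A shortest one is a triangle, or a 4-cycle alternating between two residue classes.
As $P$ has no triangle, a directed triangle is a stable set $i<j<k$ with distinct residues. If $j-i\equiv1$, then $\{i,k\}$ is a deleted pair and $j=i+1$ is adjacent to $i$. If $j-i\equiv2$, then $i,i+2\in\Delta$. Both are contradictory.

A pair is directed downwards only if it is deleted or has difference 1. So a directed 4-cycle consists of four consecutive elements of the union of two residue classes, with three downward pairs. After a translation, either $2,5\in\Delta$ and $P$ contains $2,4,5,7$, or $2\in\Delta$ and $P$ contains $1,2,4,5$.

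In the first case $0,3,4,7\notin\Delta$, and $3,6\notin V(P)$ since each forms a triangle with $4,5$. Every other vertex of $P$ adjacent to 4 is adjacent to 7, and every other vertex adjacent to 5 is adjacent to 2.
Up to the symmetry $x\mapsto9-x$, the path thus starts with 5-4-$x$-7-2. The next vertex is adjacent to 2 and not to 5, so it is 1. But every further neighbor of 1 is adjacent to 2 or 7, a contradiction.

In the second case $0,3,6\notin V(P)$, since each forms a triangle with $1,2$ or with $4,5$. No other vertex of $P$ is mixed on $\{1,4\}$ or on $\{2,5\}$: the only candidates are $-1$ if $-1\in\Delta$ and 7 if $5\in\Delta$, and both lead back to the first case. So $P$ has at most five vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Let $H$ be an induced subgraph of $D$, and let $G$ be a sufficiently large 4-vertex-critical $P_7$-free graph. By Theorem~\ref{thm:main}, $G_r^-\subseteq G\subseteq G_r$.
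No set $\{v_i,v_{i+2},v_{i+4}\}$ is stable, since it would form a $P_7$ with four well-spaced later vertices of residues $2,0,1,2$.
So of any two pairs $v_iv_{i+2}$ and $v_{i+2}v_{i+4}$, at least one is an edge. Thus among any five consecutive pairs of length 2, two consecutive ones are edges, giving a diamond on four consecutive vertices.
Choose many well-spaced such diamonds among $v_1,\ldots,v_r$ whose first indices agree modulo 3. They induce a graph containing $H$. Hence only finitely many 4-vertex-critical $P_7$-free graphs are $H$-free.

Conversely, assume finiteness. Let $r$ be large and $\Delta=\{2,5,\ldots,3r-1\}\cup\{3r\}$. By Lemma~\ref{lem:delta}, both $G_r$ and $G_r^\Delta$ contain $H$ as an induced subgraph. In particular, $H$ is induced in $\Gamma$ by some set $X$. A \emph{run} is a maximal set of consecutive integers in $X$.

The triangles of $G_r^\Delta$ are the sets $\{v_i,v_{i+1},v_{i+2}\}$ with $i\notin\Delta$. So its diamonds are the sets $\{v_{3k},\ldots,v_{3k+3}\}$ with $0\le k<r$. No two of them share a triangle, and their vertices of degree two span only the edge $v_0v_{3r}$.
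Consequently every run has at most four elements, and there are no two runs of size four with first elements $i<j$ and $j-i\equiv2\pmod3$.
From left to right, the first elements of the runs of size four thus have residues $\rho,\ldots,\rho,\rho+1,\ldots,\rho+1$.

If both residues occur, take everything before the first of these runs with residue $\rho+1$, and translate it far to the right by a number congruent to 1 modulo 3. This does not change the induced graph.
After a further translation, all runs of size four start at multiples of 3. Mapping the runs in order into distinct blocks, preserving residues, embeds $H$ in $D$.
\end{proof}

\end{document}
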